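\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\Aa}{\widehat{\mathbb{A}}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convnot}[theorem]{Notation and conventions}
\newtheorem{notation}[theorem]{Notation}
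\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Torsion in the cohomology of affinoids with good reduction]{Torsion in the $p$-adic étale cohomology of affinoids with good reduction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the generic fiber of an affine smooth formal scheme over the integers of a complete algebraically closed $p$-adic field. Bosco proved that the groups $H^i(X,\Zz_p)$ have finite torsion and that $\Pic(X)[p^n]$ is finite, using the comparison and rigidity theorems for syntomic cohomology. We give a short proof that needs neither. A retraction and a cover of degree prime to $p$ supply global toric coordinates, and the theorem is then read off from a Koszul complex. The same complex recovers Bosco's formula for the torsion in terms of the special fiber.
\end{abstract}

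\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete, algebraically closed non-archimedean field $C\supset\Qq_p$, with valuation ring $\cl O_C$, maximal ideal $\fr m$ and residue field $k$. \medskip

The mod $p$ étale cohomology of an affinoid over $C$ is usually infinite, already for the closed disc. Bosco conjectured that, for smooth affinoids, the torsion in the integral cohomology is nevertheless finite \cite[Conjecture 1.1]{Bos}. His main theorem settles the case of good reduction, and the purpose of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{Bos}}]\label{main}
Let $\fr X$ be an affine smooth $p$-adic formal scheme over $\cl O_C$, with generic fiber $X$.
\begin{enumerate}[(i)]
\item The pro-étale cohomology group $H^i(X,\Zz_p)$ has finite torsion subgroup for every $i$.
\item The group $\Pic(X)[p^n]$ is finite for every $n\ge0$.
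\end{enumerate}
\end{theorem}

The proof has three steps. In \S\ref{sec:red} we embed the cohomology of $X$ into that of a single affinoid with global toric coordinates, so that nothing has to be glued. In \S\ref{sec:cx} we compute the cohomology of such an affinoid by an explicit complex of differential forms. In \S\ref{sec:fin} we show that each mod $p$ class is the sum of a class that visibly lifts to $\Zz_p$ and a class taken from a finite list. \medskip

Bosco deduces part (i) from the following formula. We do not need it, and the proof of Theorem \ref{main} is complete at the end of \S\ref{sec:fin}. We show in \S\ref{sec:comp} that it too follows from our complex.

\begin{theorem}[{\cite[Theorem 2.1]{Bos}}]\label{comp}
For $\fr X$ as in Theorem \ref{main}, and all $i$ and $n$, there is an isomorphism, natural in $\fr X$,
$$H^{i+1}(X,\Zz_p)[p^n]\cong H^1(\fr X_k,W\Omega^i_{\log})[p^n].$$
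\end{theorem}

In \cite[Theorem 1.3]{Bos} this formula is also stated for increasing unions of affines. That extension plays no role in Theorem \ref{main}, and Example \ref{union} shows that it fails in general.

\begin{rmk}[Comparison with the earlier proof]
The proof in \cite{Bos} uses the syntomic complexes of \cite{BMS2}, their comparisons with nearby cycles and with logarithmic de Rham--Witt sheaves, and the rigidity theorem of \cite{AMMN}. It concludes in characteristic $p$ with the Illusie--Raynaud theory \cite{IR}, alterations and purity. Petrov observed that these last three tools can be replaced by results of Illusie \cite[Remark 4.4]{Bos}, which leaves the syntomic part unchanged.

Our proof of Theorem \ref{main} uses none of these results. It also uses no prismatic, crystalline or de Rham--Witt theory, and no theorem on nearby cycles. From $p$-adic Hodge theory it takes only the basic properties of the pro-étale site recalled in \S\ref{sec:cx}, on which \cite{BMS2} also rests.
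\end{rmk}

\begin{rmk}[Sources of the ideas]
Our complex is a variant of the Fontaine--Herr complex \cite{Herr}, \cite{AI}, and its differential is essentially that of the $q$-de Rham complex of \cite{BMS1}. Such complexes are applied locally to nearby cycles in \cite{CN}, \cite[\S10]{BMS2} and \cite{Mor}. Proposition \ref{normal} is an analogue, for global sections, of the first step of the Bloch--Kato filtration \cite{BK}. The cover in \S\ref{sec:red} is Abhyankar's \cite{Abh}, and related covers are exploited in \cite{Ked}, \cite{Ach}. The degree estimate in Lemma \ref{fixed} is Anderson's \cite{And}. The passage from $p$-torsion to all torsion, suggested by Petrov, and the reduction of (ii) to logarithmic forms follow \cite[\S4]{Bos}. What we add is the reduction to one toric chart and the direct lifting argument on it.
\end{rmk}

\begin{convnot}
Formal schemes are $p$-adic, and rigid spaces carry the pro-étale topology of \cite{Sch}. We write $M[a]$ for the kernel of $a$ on $M$. A formal scheme over $\cl O_C$ is \emph{small} if it is affine and étale over a torus $\Gm^N=\Spf\cl O_C\langle T_1^{\pm1},\dots,T_N^{\pm1}\rangle$.

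Let $C^\flat\supset\cl O^\flat\supset\fr m^\flat$ be the tilt of $C$, its valuation ring and its maximal ideal. A maximal subfield of $\cl O^\flat$ is algebraically closed and maps onto $k$. We fix one, which makes $\cl O^\flat$ and its quotient $\cl O_C/p$ into $k$-algebras. We also fix a compatible system $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\cl O^\flat$ of primitive roots of unity, use it to trivialize Tate twists, and set $\mu=[\epsilon]-1\in W(\cl O^\flat)$.
\end{convnot}

\section{Reduction to the small case}\label{sec:red}

A smooth formal scheme is locally small, but finiteness of torsion does not obviously glue. The following global statement avoids the problem.

\begin{prop}\label{red}
Let $\fr X$ be an affine smooth formal scheme over $\cl O_C$. There are maps of affine smooth formal schemes
$$\fr X'\xrightarrow{\ f\ }\fr U\xrightarrow{\ g\ }\fr X$$
such that $g$ has a section, $f$ is finite étale of constant degree prime to $p$, and $\fr X'$ is small.
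\end{prop}

\begin{proof}
Choose a closed immersion $\fr X\subset\Aa^N$. Since $\fr X$ is smooth and affine, its tangent bundle has a complement $\fr N$ in the trivial bundle $\fr X\times\Aa^N$. The map $\fr N\to\Aa^N$, $(x,v)\mapsto x+v$, is bijective on tangent spaces along the zero section, hence étale there. The zero section and the non-étale locus are disjoint closed subsets of the affine scheme $\fr N_k$, so some function is $1$ on the first and $0$ on the second. Inverting it gives an affine open $\fr U\subset\fr N$ that contains the zero section and is étale over $\Aa^N$. Let $g$ be the projection.

Next consider
$$\Gm\to\Aa^1,\qquad T\mapsto x=T^p+T^{-1}.$$
This map is finite free of degree $p+1$, with equation $T^{p+1}-xT+1=0$. It is étale because $dx/dT\equiv-T^{-2}\bmod p$. Take $\fr X'=\fr U\times_{\Aa^N}\Gm^N$.
\end{proof}

On generic fibers, $g^*$ has a left inverse, and $f^*$ followed by the trace (or the norm) is multiplication by $(p+1)^N$. Hence $H^i(X,\Zz_p)$ and $\Pic(X)[p^n]$ inject into the corresponding groups of $\fr X'_C$, and \emph{it suffices to prove Theorem \ref{main} for small $\fr X$}.

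\section{Preliminaries on the toric tower}\label{sec:cx}

Let $\fr X=\Spf R$ be small, with a fixed chart, and put $B=R/\fr mR$. We describe a complex that computes the cohomology of $X=\fr X_C$.

\begin{notation}[Coefficients]
Set
$$\Lambda=W(C^\flat)/W(\fr m^\flat),\qquad\Lambda_n=\Lambda/p^n,\qquad\text{so that }\Lambda_1=C^\flat/\fr m^\flat .$$
Then $\Lambda$ is a $p$-torsion-free $W(\cl O^\flat)$-module with a bijective Frobenius $\varphi$, and $W_n(k)\subset\Lambda_n$. Every element of $\Lambda_n$ is killed by a power of $\mu$, as one checks for $n=1$. Since $\mu$ is a unit of $W(C^\flat)$, it acts surjectively on $\Lambda$. By the snake lemma,
\begin{equation}\label{lift}
\Lambda[\mu]\to\Lambda_1[\mu]\quad\text{is surjective.}
\end{equation}
\end{notation}

\begin{notation}[Forms]
Let $A$ be the $p$-adically complete étale $W(k)\langle T_1^{\pm1},\dots,T_N^{\pm1}\rangle$-algebra lifting $B$. Its continuous de Rham complex $\Omega^\bullet_A$ is the exterior algebra over $A$ on the forms $e_j=\dlog T_j$. Let $F$ be the Frobenius lift of $A$ with $F(T_j)=T_j^p$, extended multiplicatively to forms by $F(e_j)=e_j$. By étaleness, the substitution $T_j\mapsto(1+z)T_j$ extends uniquely to a Taylor homomorphism
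$$A\to A[[z]],\qquad f\mapsto f+\sum_{m\ge1}\partial_{j,m}(f)z^m,\qquad\text{with }\partial_{j,1}=T_j\,\partial/\partial T_j .$$
Put $d_m=\sum_je_j\wedge\partial_{j,m}$, so that $d_1=d$. On $\Omega_A^\bullet\otimes\Lambda_n$, where $\otimes=\otimes_{W(k)}$, define
\begin{equation}\label{delta}
\varphi=F\otimes\varphi,\qquad\delta=d\otimes\mu+d_2\otimes\mu^2+d_3\otimes\mu^3+\cdots.
\end{equation}
\end{notation}

\begin{prop}\label{cx}
Compatibly in $n$, $R\Gamma(X,\Zz/p^n)$ is computed by the complex
$$K_n^i=(\Omega_A^i\otimes\Lambda_n)\oplus(\Omega_A^{i-1}\otimes\Lambda_n),\qquad D(a,b)=(\delta a,\ \varphi a-a-\delta b).$$
Consequently $R\Gamma(X,\Zz_p)$ is computed by $K=\lim_nK_n$.
\end{prop}

We use the following standard facts about the tilted structure sheaves $\Oh^{\flat+}\subset\Oh^\flat$.
\begin{enumerate}[(P1)]
\item Affinoid perfectoid objects $U$ are quasi-compact and quasi-separated, and form a basis of the pro-étale site. The ring $\Oh^{\flat+}(U)$ is the tilt of $\Oh^+(U)$, and $\fr m^\flat$ kills $H^j(U,\Oh^{\flat+})$ for $j>0$ \cite[\S4, Lemma 5.10]{Sch}.
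\item The map $\varphi-1\colon\Oh^\flat\to\Oh^\flat$ is surjective with kernel $\Ff_p$ \cite[proof of Theorem 5.1]{Sch}.
\item Adjoining all $p$-power roots of the $T_j$ gives an affinoid perfectoid torsor $X_\infty\to X$ under $\Gamma=\Zz_p^N$, and $\Oh^+(X_\infty)$ is the completion $R_\infty$ of $R[T_1^{1/p^\infty},\dots,T_N^{1/p^\infty}]$. The $j$-th generator $\gamma_j$ of $\Gamma$ multiplies $T_j^{1/p^m}$ by $\zeta_{p^m}$ (\cite[\S4]{Sch}, \cite[\S8]{BMS1}).
\end{enumerate}

\begin{proof}
Put $\cl I=\fr m^\flat\Oh^{\flat+}$ and $\cl Q_n=W_n(\Oh^\flat)/W_n(\cl I)$. On $\cl I$ the map $\varphi-1$ has inverse $-\sum_{m\ge0}\varphi^m$. So (P2) and induction on $n$ give an exact sequence
\begin{equation}\label{AS}
0\to\Zz/p^n\to\cl Q_n\xrightarrow{\varphi-1}\cl Q_n\to0.
\end{equation}
The sheaves $\Oh^\flat$ and $\cl I$ are filtered unions of sheaves $t\Oh^{\flat+}$. Their cohomology on an affinoid perfectoid $U$ is therefore obtained from that of $\Oh^{\flat+}$ by tensoring over $\cl O^\flat$ with $C^\flat$ and $\fr m^\flat$. By (P1) it vanishes in positive degrees. Thus $\cl Q_n$ is acyclic on $U$, with sections $W_n(\Oh^\flat(U))/W_n(\cl I(U))$. The \v Cech complex of $X_\infty\to X$ now identifies $R\Gamma(X,\cl Q_n)$ with the continuous cohomology of the discrete $\Gamma$-module $Q_n=\cl Q_n(X_\infty)$. This is computed by the Koszul complex of $\gamma_1-1,\dots,\gamma_N-1$.

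It remains to shrink $Q_n$. The ideal $\fr m/p$ is locally nilpotent, so $R/p\cong B\otimes_k\cl O_C/p$ by uniqueness of étale lifts over the torus. Adjoining the roots of the $T_j$ to $B$ gives its perfection $B_{\rm perf}$. Hence $R_\infty/p=B_{\rm perf}\otimes_k\cl O_C/p$, and the tilt of $R_\infty$ is $S=B_{\rm perf}\widehat\otimes_k\cl O^\flat$. In $S$ we have $\gamma_jT_j=\epsilon T_j$, and $\Gamma$ acts trivially on $S/\fr m^\flat S$.

Let $\sigma\colon A\to W(S)$ be the unique $W(k)$-algebra map lifting $B\subset S$ with $\sigma(T_j)=[T_j]$. It satisfies $\sigma F=\varphi\sigma$ by uniqueness. Moreover
$$\gamma_j\sigma(f)=\sigma(f)+\sum_{m\ge1}\sigma(\partial_{j,m}f)\mu^m\quad\text{in }W_n(S)/\mu^s,\text{ for all }n,s.$$
Indeed, both sides are $W(k)$-algebra maps that agree on the coordinates and modulo the locally nilpotent ideal $\ker(W_n(S)/\mu^s\to B_{\rm perf})$, so they agree by étaleness.

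Consider the map $M_n=A\otimes\Lambda_n\to Q_n$, $f\otimes\lambda\mapsto\sigma(f)\lambda$. For $n=1$ it is the inclusion $B\otimes_k\Lambda_1\subset B_{\rm perf}\otimes_k\Lambda_1$. By induction on $n$, it is injective and $\varphi$ is locally nilpotent on $Q_n/M_n$. So $\varphi-1$ is bijective on $Q_n/M_n$. The displayed formula shows that $M_n$ is $\Gamma$-stable, with Koszul complex $(\Omega_A^\bullet\otimes\Lambda_n,\delta)$. Together with \eqref{AS}, this proves the first assertion. The second follows because the maps $K_{n+1}\to K_n$ are surjective.
\end{proof}

\section{Finiteness of torsion}\label{sec:fin}

We keep the notation of \S\ref{sec:cx}.

\subsection*{A normal form}
We first recall the Cartier isomorphism in coordinates. By étaleness, $\Omega_A^\bullet=\bigoplus_\alpha T^\alpha F(\Omega_A^\bullet)$, where $\alpha$ runs over $\{0,\dots,p-1\}^N$, and
\begin{equation}\label{dF}
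d(T^\alpha F\omega)=T^\alpha F\Big(\sum\nolimits_j\alpha_je_j\wedge\omega+p\,d\omega\Big).
\end{equation}
Modulo $p$, the summand $\alpha=0$ therefore has zero differential and the other summands are acyclic. Choose a $k$-linear complement $L^i$ to the closed forms in $\Omega^i_B$. Then $d$ is injective on $L^i$, and
\begin{equation}\label{cartier}
\Omega_B^i=F\Omega_B^i\oplus dL^{i-1}\oplus L^i .
\end{equation}

The next statement is the heart of the proof.

\begin{prop}\label{normal}
Every class in $H^i(X,\Ff_p)$ is represented in $K_1$ by a sum of cocycles
$$(\omega\otimes1,\ \eta\otimes\mu^{-1})+(0,r),$$
where $\omega\in\Omega_B^i$ and $\eta\in L^{i-1}$ satisfy $F\omega-\omega=d\eta$, and $r\in\Omega_B^{i-1}\otimes\Lambda_1[\mu]$.
\end{prop}

\begin{proof}
A nonzero element of $\Lambda_1=C^\flat/\fr m^\flat$ has a well-defined absolute value $\ge1$. For $x\in\Omega_B^j\otimes\Lambda_1$, let $\|x\|$ be the largest absolute value of its coordinates in a $k$-basis of $\Omega_B^j$, with $\|0\|=0$. This does not depend on the basis. Any $k$-linear map of forms is norm non-increasing, injective ones are isometric, and on a direct sum such as \eqref{cartier} the norm is the maximum of the norms of the components. Put $\theta=|\epsilon-1|<1$. Then $\|\varphi x\|=\|x\|^p$ and $\|\mu x\|\le\theta\|x\|$. In particular $\mu x=0$ if $\|x\|<\theta^{-1}$. By \eqref{delta},
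\begin{equation}\label{est}
\|\delta x-d(\mu x)\|\le\theta\|\mu x\| .
\end{equation}

Let $(a,b)$ be a cocycle. Adding coboundaries, we may change $b$ by any element of the form $\varphi c-c+\delta e$. By \eqref{cartier} and the surjectivity of $\mu$, we can write
$$b=\varphi c+d(\mu e)+l,\qquad l\in L^{i-1}\otimes\Lambda_1,\qquad\|c\|^p\le\|b\|,\quad\|\mu e\|\le\|b\|.$$
Subtracting $\varphi c-c+\delta e$ turns $b$ into $l+b'$, where $b'=c+d(\mu e)-\delta e$. If $\|b\|\ge\theta^{-1}$, then
$$\|b'\|\le\max(\|b\|^{1/p},\ \theta\|b\|)\le\theta^{1-1/p}\|b\|.$$
Repeat this with $b'$ in place of $b$. After finitely many steps we reach a cocycle $(a,l+r)$ with $l\in L^{i-1}\otimes\Lambda_1$ and $\mu r=0$.

Now $\delta r=0$, so $\varphi a-a=\delta l$. Put $y=\mu l$, and rewrite this equation as
$$\varphi a-dy=a+(\delta l-dy).$$
By \eqref{cartier}, the left side has norm exactly $t=\max(\|a\|^p,\|y\|)$. By \eqref{est}, the right side has norm at most $\max(t^{1/p},\theta t)$. Hence $t\le1$. This means that $a=\omega\otimes1$ and $y=\eta\otimes1$, with $\omega\in\Omega^i_B$ and $\eta\in L^{i-1}$. The difference $l-\eta\otimes\mu^{-1}$ is killed by $\mu$, so it can be absorbed into $r$. Finally $\delta(\eta\otimes\mu^{-1})=d\eta\otimes1$, which gives $F\omega-\omega=d\eta$.
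\end{proof}

\subsection*{Finiteness}
Define $\psi$ on $\Omega_A^\bullet$, and so on $\Omega_B^\bullet$, by $\psi(\sum_\alpha T^\alpha F\omega_\alpha)=\omega_0$. It acts on each coefficient of a form separately, and \eqref{dF} gives
\begin{equation}\label{psi}
\psi F=1,\qquad\psi d=p\,d\psi .
\end{equation}
Thus a form $\omega\in\Omega^i_B$ with $F\omega-\omega$ exact is fixed by $\psi$.

\begin{lemma}\label{fixed}
Only finitely many elements of $\Omega_B^i$ are fixed by $\psi$.
\end{lemma}

\begin{proof}
It is enough to treat $i=0$. Choose generators $x_1,\dots,x_s$ of the $k$-algebra $B$, and let $B_{\le m}$ be the span of the monomials of degree $\le m$. Choose $c$ such that $\psi(x^\nu)\in B_{\le c}$ for all $\nu\in\{0,\dots,p-1\}^s$. Since $\psi(f^pg)=f\psi(g)$, we have $\psi(B_{\le m})\subset B_{\le m/p+c}$. So all fixed elements lie in the finite-dimensional space $B_{\le2c}$.

Fixed elements that are independent over $\Ff_p$ are independent over $k$. Indeed, given a shortest relation $f_1+\sum_{j>1}c_jf_j=0$, applying $\psi$ and subtracting gives $c_j^{1/p}=c_j$, that is, $c_j\in\Ff_p$. The fixed elements therefore form a finite-dimensional $\Ff_p$-vector space.
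\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \S\ref{sec:red} we may assume that $\fr X$ is small. Write a class in $H^i(X,\Ff_p)$ as in Proposition \ref{normal}. By \eqref{lift}, $r$ lifts to some $\tilde r\in\Omega_A^{i-1}\otimes\Lambda[\mu]$. Since $\delta$ is divisible by $\mu$, the pair $(0,\tilde r)$ defines a cocycle of $K$. So the class of $(0,r)$ lifts to $H^i(X,\Zz_p)$. By Lemma \ref{fixed} there are finitely many possible $\omega$, and $\omega$ determines $\eta$. Hence
$$H^{i+1}(X,\Zz_p)[p]=\coker\big(H^i(X,\Zz_p)\to H^i(X,\Ff_p)\big)$$
is finite, for every $i\in\Zz$.

A $p$-primary abelian group with finite $p$-torsion is the sum of a finite group and copies of $\Qq_p/\Zz_p$. But $H^*(K)$ has no nonzero $p$-divisible subgroup: if cocycles $x_m$ satisfy $x_m=px_{m+1}+Dy_m$ for all $m\ge0$, then $x_0=D(\sum_mp^my_m)$. So the torsion subgroup is finite.
\end{proof}

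\subsection*{The Picard group}
For a unit $v\in A^\times$ we have
\begin{equation}\label{dlog}
F(\dlog v)-\dlog v=d\big(p^{-1}\log(F(v)/v^p)\big).
\end{equation}
In particular $\dlog u$ is fixed by $\psi$ for every $u\in B^\times$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Again let $\fr X$ be small, and put $Y=\Spec B$. As in \cite{Bos}, we use the standard isomorphisms
\begin{equation}\label{pic}
\Pic(X)\cong\Pic(\fr X)\cong\Pic(Y).
\end{equation}
The first holds because $\fr X$ is smooth \cite[Lemma 6.2.4]{Lut}. The second holds because finite projective modules lift, uniquely up to isomorphism, along $R\to R/p\to B$. The sequence of Zariski sheaves
$$0\to\cl O_Y^\times\xrightarrow{\,p\,}\cl O_Y^\times\xrightarrow{\dlog}\Omega^1_Y$$
is exact, since on a smooth $k$-scheme the functions killed by $d$ are the $p$-th powers. So $\Pic(Y)[p]$ is a quotient of the group of $1$-forms that are locally of the form $\dlog u$. These are fixed by $\psi$, which commutes with localization. By Lemma \ref{fixed}, $\Pic(Y)[p]$ is finite, and hence so is $\Pic(Y)[p^n]$.
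\end{proof}

\section{Torsion and the special fiber}\label{sec:comp}

This section is a complement, in which we derive Theorem \ref{comp}. The task is to show that the form $\omega$ of Proposition \ref{normal}, and its analogue modulo $p^n$, do not depend on the chart. Both sides of the theorem vanish for $i<0$, so we fix $i\ge0$.

\begin{notation}
Let $\fr X$ be smooth over $\cl O_C$, and $Y=\fr X_k$. Let $\Psi_n$ be the étale sheaf on $\fr X$ associated with $\fr U\mapsto H^i(\fr U_C,\Zz/p^n)$. A \emph{symbol} is a cup product $\kappa(u_1)\cdots\kappa(u_i)$ of Kummer classes of units $u_j\in\cl O(\fr U)^\times$. The étale sheaf $W_n\Omega^i_{\log}\subset W_n\Omega_Y^i$ is generated by the forms $\dlog[\bar u_1]\cdots\dlog[\bar u_i]$, and $R\Gamma(Y,W\Omega^i_{\log})=R\lim_nR\Gamma(Y,W_n\Omega^i_{\log})$.
\end{notation}

We need three classical facts about these sheaves.
\begin{enumerate}[(W1)]
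\item $\Omega^i_{\log}$ is the sheaf of closed forms fixed by the Cartier operator \cite[0, Théorème 2.4.2]{Ill}. In a chart, these are the $\omega$ with $F\omega-\omega$ exact.
\item The sequences $0\to W_m\Omega^i_{\log}\xrightarrow{p^n}W_{m+n}\Omega^i_{\log}\to W_n\Omega^i_{\log}\to0$ are exact \cite[Lemme 3]{CSS}.
\item For small $\fr X$, the map $A\to W(B)$ attached to $F$ induces a quasi-isomorphism $\Omega_A^\bullet/p^n\to W_n\Omega_B^\bullet$ \cite[II, Théorème 1.4 and its proof]{Ill}.
\end{enumerate}

Part (i) of the next result goes back to Bloch--Kato \cite{BK}; see also \cite{BM}. We deduce it from Proposition \ref{normal}.

\begin{prop}\label{sp}
\begin{enumerate}[(i)]
\item The sheaf $\Psi_n$ is generated by symbols, and there is a map $s_n\colon\Psi_n\to W_n\Omega^i_{\log}$ sending $\kappa(u_1)\cdots\kappa(u_i)$ to $\dlog[\bar u_1]\cdots\dlog[\bar u_i]$.
\item If $\fr X$ is small, then $s_n\colon H^i(X,\Zz/p^n)\to H^0(Y,W_n\Omega^i_{\log})$ is surjective. Each element of its kernel lifts to a class in $H^i(X,\Zz_p)$ that is killed by all the $s_m$.
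\end{enumerate}
\end{prop}

\begin{proof}
A map as in (i) is unique, so it can be constructed locally. We therefore assume that $\fr X$ is small, and use the notation of the proof of Proposition \ref{cx}. \medskip

\emph{Step 1: a map to forms.} Extend $\psi$ to $\Omega^\bullet_A\otimes\Lambda_n$ as $\psi\otimes\varphi^{-1}$. On $M_n$ it commutes with $\Gamma$, because $\Gamma$ commutes with $\varphi$ and preserves each summand $T^\alpha\varphi(M_n)$. So $\pi(\varphi^{-m}x)=\psi^mx$ defines a $\Gamma$-equivariant, $W(\cl O^\flat)$-linear retraction $\pi\colon Q_n\to M_n$.

Put $\cl W=W_n(\Oh^{\flat+})$. The graded ring $E=H^*(X,\cl W/\mu)$ carries the Bockstein derivation $\beta$ of the extension $\cl W/\mu^2$. The sheaves $\cl Q_n[\mu^s]$ are acyclic on affinoid perfectoids $U$, since $\mu$ is surjective on $\cl Q_n(U)$. Hence the natural map $\cl W/\mu\to\cl Q_n[\mu]$ gives
$$\rho\colon E\to H^*(\Gamma,Q_n[\mu])\xrightarrow{\ \pi\ }H^*(\Gamma,M_n[\mu])=\Omega_A^*\otimes\Lambda_n[\mu].$$
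Division by $\mu$ maps the extension $\cl W/\mu^2$ to the extension $\cl Q_n[\mu^2]$, and the connecting map of $M_n[\mu^2]$ is $d$, by \eqref{delta}. Thus $\rho\beta=d\rho$. Also, $\sigma$ is $\Gamma$-invariant modulo $\mu$, so it induces a ring map $\Omega_A^*/p^n=H^*(\Gamma,A/p^n)\to E$. We use it to view forms in $E$. Then $e_j=\kappa(T_j)$, $\beta\omega=d\omega$ and $\rho(\omega)=\omega\otimes1$.

Let $x\in H^i(X,\Zz/p^n)$ be the class of $(a,b)\in K^i_n$. Its image in $E$ is killed by $\beta$, and we claim that
\begin{equation}\label{rho}
\rho(x)=\psi^ma\qquad\text{for all }m\gg0.
\end{equation}
Modulo $p^n$, the element $\varphi^m(\mu)=(1+\mu)^{p^m}-1$ is divisible by any given power of $\mu$ once $m$ is large. So $\varphi^{-1}$ is locally nilpotent on $\cl Q_n/\cl Q_n[\mu]$. It follows that the subcomplex $\varphi-1\colon\varphi^{-1}(\cl Q_n[\mu])\to\cl Q_n[\mu]$ of \eqref{AS} still resolves $\Zz/p^n$. For large $m$, the cocycle $\varphi^{-m}(a,b)$ has coefficients in this subcomplex, and it still represents $x$. Hence $\rho(x)=\pi\varphi^{-m}a$, which is \eqref{rho}. In particular $\rho(x)$ is fixed by $\psi$. \medskip

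\emph{Step 2: the value on symbols.} Let $x=\kappa(u_1)\cdots\kappa(u_i)$. Choose $v_j\in A^\times$ with the same image in $B$ as $u_j$, and put $\xi=\dlog v_1\cdots\dlog v_i$. By \eqref{dlog}, $F\xi-\xi$ is exact. By \eqref{psi}, $\psi^n\xi$ is then closed, and it is fixed by $\psi$ modulo $p^n$. We claim that
\begin{equation}\label{symb}
\rho(x)=\psi^n\xi\otimes1 .
\end{equation}

We work at level $2n$. Let $(u,v)$ be one of the pairs $(u_j,v_j)$. Pro-étale locally, a system of $p$-power roots of $u$ gives a section $[u^\flat]$ of $\cl W$. It is unique up to factors $[\epsilon]^c\equiv1+c\mu\bmod\mu^2$, with $c\in\Zz_p$. So it defines a unit of $E^0$, and $\beta[u^\flat]=[u^\flat]\kappa(u)$. For $w=([u^\flat]/v)^{p^n}$ we get
$$\beta w=p^nw\,(\kappa(u)-\dlog v).$$
The map $\cl W/\mu\to\cl Q_{2n}[\mu]$ factors through the sheaf of rings $\cl W/W_{2n}(\cl I)$. There $[u^\flat]\equiv v\bmod p$, and so $p^nw=p^n$. Hence, for every $y\in E$ with $\beta y=0$,
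$$p^n\rho\big((\kappa(u)-\dlog v)\,y\big)=d\rho(wy).$$
Replacing the factors of $x$ one at a time, we find that $p^n(\rho(x)-\xi\otimes1)$ is exact. Now $\psi^{2n}$ kills exact forms and fixes $\rho(x)$, so $p^n(\rho(x)-\psi^{2n}\xi\otimes1)=0$ in $\Omega^i_A\otimes\Lambda_{2n}$. This module is flat over $\Zz/p^{2n}$, so reduction modulo $p^n$ gives \eqref{symb}. \medskip

\emph{Step 3: proof of (i).} For a mod $p$ class $x$ in the normal form of Proposition \ref{normal}, \eqref{rho} gives $\rho(x)=\omega\otimes1$. By (W1) and \eqref{symb}, étale locally we can subtract symbols to achieve $\rho(x)=0$. A normal form of $x$ then has $\omega=0$ and $\eta=0$, so $x$ is the class of some $(0,r)$. Expanding $r$ in the monomials in the $e_j$ writes $x$ as a sum of products of a class of degree one with classes $\kappa(T_j)$. A class of degree one is locally some $\kappa(u)$. This follows from the Kummer sequence, \eqref{pic}, and the equality $R[1/p]^\times=C^\times R^\times$ for connected $\fr X$, which holds because the supremum norm is multiplicative. So symbols generate $\Psi_1$. By the exact sequences $\Psi_{n-1}\to\Psi_n\to\Psi_1$, they generate every $\Psi_n$.

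Using (W3), define a map of étale sheaves
$$\iota_n\colon W_n\Omega^i_{\log}\to\cl H^i(W_n\Omega^\bullet)\cong\cl H^i(\Omega_A^\bullet/p^n)\xrightarrow{\psi^n}\Omega_A^i/p^n .$$
The image of $v_j$ in $W(B)$ has the form $[\bar u_j](1+Vy_j)$, and $\log(1+Vy_j)$ converges in $W(B)$. So $\dlog v_j-\dlog[\bar u_j]$ is exact, and $\iota_n$ sends $\dlog[\bar u_1]\cdots\dlog[\bar u_i]$ to $\psi^n\xi$. In particular $\iota_1$ is the inclusion, and all $\iota_n$ are injective by (W2) and induction. The map $\rho$ commutes with étale localization. By \eqref{symb}, the equation $\rho(x)=\iota_n(s_nx)\otimes1$ therefore defines the required map $s_n$. \medskip

\emph{Step 4: proof of (ii).} Let $\omega$ be the image under $\iota_n$ of a global section. It is closed and fixed by $\psi$, since this holds locally. So $F\omega-\omega$ is closed and lies in $\ker\psi\subset\Omega_A^\bullet/p^n$, which is an acyclic complex by \eqref{dF}. Write $F\omega-\omega=d\eta$. Then $(\omega\otimes1,\eta\otimes\mu^{-1})$ is a cocycle of $K_n$, and $\rho$ sends its class to $\omega\otimes1$. Thus $s_n$ is surjective.

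As in Step 3, an element of $\ker s_1$ is the class of some $(0,r)$. Its lift $(0,\tilde r)$ is killed by every $s_m$, by \eqref{rho}. Given $x\in\ker s_n$, subtract such a lift of its reduction modulo $p$. The result comes from $H^i(X,\Zz/p^{n-1})$, and in fact from $\ker s_{n-1}$ by (W2). We conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Put $H_n=H^i(X,\Zz/p^n)$ and $G_n=H^0(Y,W_n\Omega^i_{\log})$, and let $H=H^i(X,\Zz_p)$ and $G=\lim_nG_n$. Using (W2) for the last equality, the maps $s_n$ induce
$$H^{i+1}(X,\Zz_p)[p^n]=\coker(H\to H_n)\longrightarrow\coker(G\to G_n)=H^1(Y,W\Omega^i_{\log})[p^n].$$
This map commutes with pullbacks, as one sees on symbols. It commutes with traces along finite étale covers, since these split étale locally. By Proposition \ref{red}, it is a direct summand of the same map for a small formal scheme. So we may assume that $\fr X$ is small.

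By Proposition \ref{sp}(ii), each $H_n\to G_n$ is surjective, and its kernel lies in the image of $H$. Moreover these kernels have surjective transition maps, so the composite $H\twoheadrightarrow\lim_nH_n\to G$ is surjective. The map on cokernels is therefore bijective.
\end{proof}

\subsection*{Unions of affines}
We end by showing that Theorem \ref{comp} does not extend to increasing unions of affines.

\begin{example}\label{union}
Let $Z\subset\mathbb P^2_k$ be the complement of the zero locus of an irreducible form $P$ of degree $p$, and let $V=Z\times\mathbb A^1_z$. Put $x=\ell^p/P$ for a nonzero linear form $\ell$, and $\omega=dx/x$. We have $\cl O(V)^\times=k^\times$ and $\Pic(V)=\Zz/p$. Since $W_n\Omega^1_{\log}=\mathbb G_m/p^n$, it follows that $H^0(V,W\Omega^1_{\log})=0$ and
$$H^1(V,W\Omega^1_{\log})[p]=H^0(V,\Omega^1_{\log})=\Ff_p\,\omega .$$
Choose a vector field $\partial$ on $Z[1/x]$ with $d(\partial x/x)\ne0$. After multiplying $\partial$ by a power of $x^{-p}$, this form has a pole along $x=0$.

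Let $\fr U\subset\fr V$ be smooth formal lifts of $V[1/x]\subset V$, obtained by base change from $W(k)$. For $j\ge0$ choose distinct $c_j\in k$, and $t_j\in\fr m$ with $|t_j|>|p|$ and $|t_j|\to1$. Let $\tau_j$ be an automorphism of $\fr U$, defined over $W(k)$, that lifts $z\mapsto z+c_j/x$. By smoothness, $\fr U$ also has an automorphism $\alpha_j\equiv1+t_j\partial\bmod t_j\fr m$. Glue copies $\fr V_j$ of $\fr V$ along the open immersions $\tau_j\alpha_j\colon\fr U\to\fr V_j$, and call the result $\fr X$. The special fiber of $\fr V_0\cup\dots\cup\fr V_r$ is the hypersurface $xy=\prod_{j\le r}(w+c_j)$ in $Z\times\mathbb A^2_{y,w}$, where $w=xz$. It is affine, so $\fr X$ is an increasing union of affine opens.

A class in $H^1(\fr X_C,\Ff_p)$ is locally $\kappa(u)$, and the forms $\dlog u$ glue to a $1$-form on $\fr X$ modulo $p$. On $\fr U$ this form equals $c\,\omega+t\eta$ for some form $\eta$ and some $t\in\fr m$, where $c\,\omega$, with $c\in\Ff_p$, is the image of the class under $s_1$. Take $j$ with $|t_j|>|t|$. In the chart $\fr V_j$ the form becomes $c\,\omega\pm c\,t_j\,d(\partial x/x)$ modulo $t_j\fr m$. It must be regular along $x=0$, so $c=0$.

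By the proof of Theorem \ref{comp} for $\fr V_0$, the restriction map from $\fr X$ to $\fr V_0$ is therefore zero on $H^2(-,\Zz_p)[p]$. On $H^1(-,W\Omega^1_{\log})[p]$ it is nonzero, because $\omega$ extends to $\fr X_k$. So there are no isomorphisms between these groups that are compatible with restriction.
\end{example}

\end{document}
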